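\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{pb}[theo]{Problem}

\newcommand\Proj{\operatorname{Proj}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Ult{\operatorname{Ult}}
\newcommand\cof{\operatorname{cf}}
\newcommand\id{\operatorname{id}}
\newcommand\Rel{\operatorname{\mathbf{Rel}}}
\newcommand\Gra{\mathbf{Gra}}
\newcommand\Set{\mathbf{Set}}
\newcommand\K{\mathbf{K}}
\newcommand\ca{\mathcal{A}}
\newcommand\cc{\mathcal{C}}
\newcommand\cf{\mathcal{F}}
\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
\newcommand\cp{\mathcal{P}}
\newcommand\crr{\mathcal{R}}
\newcommand\cx{\mathcal{X}}
\newcommand\cy{\mathcal{Y}}
\newcommand\up{{\uparrow}}
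\newcommand\pistol{0^{\P}}

\begin{document}
\title{The strength of fibrant generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox and Rosick\'y asked whether every fibrantly generated pair in a locally presentable category is a weak factorization system. We show that a positive answer is equivalent to a large cardinal axiom, and equiconsistent with a proper class of cardinals $\kappa$ of Mitchell order $\kappa^{++}$. The same axiom is equivalent to the validity of the dual small object argument.
\end{abstract}
\maketitle

\section{Introduction}
In a locally presentable category, the small object argument makes every set of morphisms generate a weak factorization system \cite{Be}. The dual construction starts from a set $\cy$ of morphisms and builds a transfinite tower of pullbacks. Such towers occur in the theory of left-induced model structures \cite{BHKKRS}, but the usual reason for convergence is missing: only subterminal objects can be presentable in the dual category \cite{GPR}. Cox and Rosick\'y derived from Vop\v enka's principle that the class ${}^\square\cy$ is accessible, and asked whether it is always the left class of a weak factorization system \cite[Problem 2.1]{CR}. Their question includes Salce's completeness problem for cotorsion theories generated by a set. Thus a negative answer is consistent by a forcing construction of Eklof and Shelah \cite{ES}. The positive results on these cotorsion theories in \cite{ST} and \cite{C} combine set-theoretic hypotheses with restrictions on the classes involved.

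We find the exact strength of a positive answer. It holds if and only if, for every $\mu$, there is what we call a $\mu$-approximating cardinal (Theorem \ref{main}). It is also equivalent to the convergence of the dual small object argument, and to the weak coreflectivity of small projectivity classes; the category of graphs alone already has the full strength. The answer is positive given a proper class of almost strongly compact cardinals, and so under Vop\v enka's principle. Its consistency strength is much lower, being precisely that of a proper class of cardinals $\kappa$ with $o(\kappa)\geq\kappa^{++}$ (Theorem \ref{equi}). In particular, the answer is negative under V=L, and a proper class of measurable cardinals does not suffice.

Sections 2 and 3 use only elementary set theory and the basic theory of locally presentable categories, for which our references are \cite{J} and \cite{AR}. Section 4 relies in addition on standard theorems about the core model, which are stated there.

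\section{Postnikov towers}
We use the terminology of \cite{CR}. Thus ${}^\square\cy$ and $\cy^\square$ are the classes of morphisms with the left, respectively right, lifting property against all members of $\cy$. The pair \textit{fibrantly generated} by a set $\cy$ is $(\cl,\crr)$ with $\cl={}^\square\cy$ and $\crr=\cl^\square$. It is a \textit{weak factorization system} if each morphism has the form $pl$ with $l\in\cl$ and $p\in\crr$. An object $X$ is $\cy$-\textit{projective} if, for each $g:C\to D$ in $\cy$, every morphism $X\to D$ has a lift along $g$. These objects form the \textit{small projectivity class} $\cy$-$\Proj$.

A \textit{tower} of limit length $\delta$ is an inverse chain $(A_\xi)_{\xi<\delta}$. We write $A_\delta$ for its limit and $\pi_\xi$ for any of the canonical morphisms into $A_\xi$. A morphism $A_\delta\to D$ is \textit{bounded} if it equals $w\pi_\xi$ for some $\xi<\delta$ and some morphism $w:A_\xi\to D$. As in \cite{BHKKRS}, a transfinite cocomposition of pullbacks of members of $\cy$ is called a $\cy$-\textit{Postnikov tower}. These morphisms lie in $\crr$. They are closed under transfinite cocomposition and include all pullbacks of products of members of $\cy$.

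A \textit{signature} $\Sigma$ is a set of relation symbols, each having a nonempty set as its arity. The $\Sigma$-structures, possibly empty, and their homomorphisms form a locally presentable category $\Rel\Sigma$. Throughout, $\mu$ is an infinite cardinal. A $\mu$-\textit{signature} has at most $\mu$ symbols, with arities of cardinality at most $\mu$.

Let $w_i:X\to D$, $i\in I$, be maps into a set of cardinality at most $\mu$, and let $U$ be a $\mu^+$-complete ultrafilter on $I$. For each $x$, the value $w_i(x)$ is the same for almost all $i$. This defines a map $\lim_Uw_i:X\to D$, which we call a $\mu$-\textit{ultralimit} of the $w_i$. On any given set of at most $\mu$ arguments it agrees with almost all $w_i$. Hence, for a $\mu$-signature, a $\mu$-ultralimit of homomorphisms is a homomorphism.

\begin{defi}
An inaccessible cardinal $\kappa>\mu$ is $\mu$-\textit{approximating} if the following holds for every $\mu$-signature $\Sigma$. Whenever $(A_\xi)_{\xi<\kappa}$ is a tower of $\Sigma$-structures of cardinality less than $\kappa$ and $D$ is a $\Sigma$-structure of cardinality at most $\mu$, every homomorphism $A_\kappa\to D$ is a $\mu$-ultralimit of bounded homomorphisms.
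\end{defi}

\begin{rem}\label{meas}
Take the empty signature, $D=2$, and the tower of power sets $\cp(\xi)$ with the restriction maps. There are only $\kappa$ bounded maps $\cp(\kappa)\to2$. So a $\mu$-approximating cardinal $\kappa$ carries $2^{2^\kappa}$ ultrafilters which are $\mu^+$-complete. In particular, there is a measurable cardinal in the interval $(\mu,\kappa]$.
\end{rem}

\begin{theo}\label{cosmall}
Suppose that for every $\mu$ there is a $\mu$-approximating cardinal. Let $\cy$ be a set of morphisms in a locally presentable category $\ck$. Then every morphism of $\ck$ is a member of ${}^\square\cy$ followed by a $\cy$-Postnikov tower.
\end{theo}
\begin{proof}
We may assume that $\ck$ is a full subcategory of $\Set^\ca$ closed under limits, with $\ca$ small \cite[Theorem 1.46]{AR}. Regard a functor $X$ as a relational structure on $\coprod_aX(a)$, with the sets $X(a)$ and the graphs of the maps of $X$ as relations. This is a full embedding which preserves limits of towers.

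Given $f:A\to B$, choose $\mu$ bounding the number of morphisms of $\ca$, the cardinality of $\cy$, and the cardinalities of $A$, $B$ and all domains and codomains of members of $\cy$. Let $\kappa$ be $\mu$-approximating. We define a tower $(E_\xi)$ and a cone $f_\xi:A\to E_\xi$, starting from $f_0=f$ and taking limits at limit stages. Given $f_\xi$, consider all triples $t=(g_t,u_t,v_t)$ where $g_t:C_t\to D_t$ is in $\cy$ and $g_tu_t=v_tf_\xi$. Let $E_{\xi+1}\to E_\xi$ be the pullback of $\prod_tg_t$ along $(v_t):E_\xi\to\prod_tD_t$, and let $f_{\xi+1}$ be induced by $f_\xi$ and $(u_t)$. As $\kappa$ is inaccessible, $|E_\xi|<\kappa$ for $\xi<\kappa$. The morphism $E_\kappa\to B$ is a $\cy$-Postnikov tower, so it remains to show that $f_\kappa\in{}^\square\cy$.

Let $gu=vf_\kappa$ with $g:C\to D$ in $\cy$, and write $v=\lim_Uv_i\pi_{\xi_i}$ with $v_i:E_{\xi_i}\to D$. Since $|A|\leq\mu$, almost all $i$ satisfy $v_if_{\xi_i}=vf_\kappa=gu$. For these $i$ the triple $(g,u,v_i)$ was used at stage $\xi_i$. This gives $d_i:E_\kappa\to E_{\xi_i+1}\to C$ with $d_if_\kappa=u$ and $gd_i=v_i\pi_{\xi_i}$. The morphism $d=\lim_Ud_i$ satisfies $df_\kappa=u$ and $gd=v$.
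\end{proof}

We give two sources of approximating cardinals. A cardinal $\delta$ is $\mu^+$-\textit{strongly compact} if every $\delta$-complete filter extends to a $\mu^+$-complete ultrafilter \cite{BM}. An almost strongly compact cardinal $\delta$ has this property whenever $\mu^+<\delta$.

\begin{propo}\label{compact}
Let $\delta>\mu$ be $\mu^+$-strongly compact. Then every weakly compact cardinal $\kappa>\delta$ is $\mu$-approximating.
\end{propo}
\begin{proof}
Replacing $\delta$ by $\delta^+$, we may assume that it is regular. Let $v:A_\kappa\to D$ be as in the definition. It suffices to show that, on each $S\subseteq A_\kappa$ with $|S|<\delta$, some bounded homomorphism agrees with $v$. Indeed, the sets of bounded homomorphisms agreeing with $v$ on these $S$ then generate a $\delta$-complete filter, and $v$ is the limit along any $\mu^+$-complete ultrafilter extending it.

Suppose that this fails for $S$, and fix $\xi<\kappa$. Consider the induced substructures $T$ with $\pi_\xi[S]\subseteq T\subseteq A_\xi$ and $|T|<\delta$. We claim that one of them, say $T_\xi$, has no homomorphism $w_T:T\to D$ with $w_T\pi_\xi=v$ on $S$. Otherwise, choose a $\mu^+$-complete ultrafilter on the set of these $T$ for which each element of $A_\xi$ lies in almost all $T$. The limit of the $w_T$ is then a homomorphism $w:A_\xi\to D$ with $w\pi_\xi=v$ on $S$, contrary to our assumption.

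The pairs $(T_\xi,\pi_\xi|_S)$ have fewer than $\kappa$ isomorphism types, so one type $(T,e:S\to T)$ occurs for cofinally many $\xi$. Thus, for every $\xi<\kappa$, the set of homomorphisms $t:T\to A_\xi$ with $te=\pi_\xi|_S$ is nonempty and has cardinality less than $\kappa$. These sets are the levels of a tree. A cofinal branch gives $t:T\to A_\kappa$ such that $te$ is the inclusion of $S$. Then $vt:T\to D$ contradicts the choice of the $T_\xi$.
\end{proof}

Call $\kappa$ \textit{capturing} if for every $Y\subseteq V_{\kappa+1}$ there is an elementary embedding $j:V\to M$ into a transitive class, with critical point $\kappa$, such that $Y\in M$. This is a variant of the local capturing property of \cite{HH}, and it holds if $\kappa$ is $(\kappa+2)$-strong. The idea of the next proof, to compare stage $\kappa$ of a tower with stage $\kappa$ of its image under $j$, comes from Wilson's work on the weak Vop\v enka principle \cite{W}.

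\begin{propo}\label{capt}
A capturing cardinal $\kappa$ is $\mu$-approximating for all $\mu<\kappa$.
\end{propo}
\begin{proof}
Let $v:A_\kappa\to D$ be as in the definition. We may assume that $\Sigma$, $D$ and all $A_\xi$, $\xi<\kappa$, belong to $V_\kappa$. Elements of $A_\kappa$ are threads $a=(a_\xi)_{\xi<\kappa}$, so $v$ is coded by a subset of $V_{\kappa+1}$. Choose $j:V\to M$ with critical point $\kappa$ and $v\in M$.

The image of our tower is a tower $(A'_\xi)_{\xi<j(\kappa)}$ which agrees with it below $\kappa$. So there is a canonical homomorphism $q:A'_\kappa\to A_\kappa$, and $vq\in M$. Let $I$ be the set of pairs $(\xi,w)$ where $\xi<\kappa$ and $w:A_\xi\to D$ is a homomorphism. Then
$$U=\{X\subseteq I\mid(\kappa,vq)\in j(X)\}$$
is a $\kappa$-complete ultrafilter. For $a\in A_\kappa$ the thread $j(a)$ extends $a$, whence $vq(j(a)_\kappa)=v(a)=j(v(a))$. This says that $w(a_\xi)=v(a)$ for $U$-almost all $(\xi,w)$.
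\end{proof}

Following \cite{CR}, a cotorsion theory $(\cf,\cc)$ is \textit{generated by a set} if, for some set $\cx$ of modules, $\cf$ consists of the modules $F$ with $\Ext^1(F,X)=0$ for all $X\in\cx$. It is \textit{complete} if every module is a quotient of a member of $\cf$ by a member of $\cc$.

\begin{coro}\label{yes}
Assume that there is a proper class of almost strongly compact cardinals, or a proper class of capturing cardinals. Then every fibrantly generated pair in a locally presentable category is a weak factorization system. Over any ring, every cotorsion theory generated by a set is complete.
\end{coro}
\begin{proof}
The first hypothesis yields arbitrarily complete nonprincipal ultrafilters, hence a proper class of measurable cardinals. So in either case \ref{cosmall} applies, by \ref{compact} or \ref{capt}. For $(\cf,\cc)$ generated by a set, the monomorphisms with cokernel in $\cf$ and the epimorphisms with kernel in $\cc$ form a fibrantly generated pair \cite[Proposition 2.7]{CR}. Factorizing the morphisms with domain $0$ gives completeness.
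\end{proof}

The statement about cotorsion theories was obtained in \cite[Corollary 1.7]{C} from a proper class of supercompact cardinals, in the case that $\cf$ is closed under directed colimits.

\section{Weak coreflections}
A class of objects is \textit{weakly coreflective}, or precovering, if each object $K$ receives a morphism from a member of the class through which every morphism from a member of the class to $K$ factorizes. We write $\Gra$ for the category of graphs, that is, of sets with one binary relation.

\begin{theo}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item Every fibrantly generated pair in a locally presentable category is a weak factorization system.
\item For every set $\cy$ of morphisms in a locally presentable category, each morphism is a member of ${}^\square\cy$ followed by a $\cy$-Postnikov tower.
\item Every small projectivity class in a locally presentable category is weakly coreflective.
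\item For every morphism $g$ of $\Gra$, the class $\{g\}$-$\Proj$ is weakly coreflective.
\item For every $\mu$ there is a $\mu$-approximating cardinal.
\end{enumerate}
\end{theo}

The implication (5)$\Rightarrow$(2) is \ref{cosmall}, and (2)$\Rightarrow$(1) and (3)$\Rightarrow$(4) are immediate. For (1)$\Rightarrow$(3), factorize $0\to K$. The rest of this section proves (4)$\Rightarrow$(5). From a weak coreflection we will get a single structure $E$ with many lifts. If there is no $\mu$-approximating cardinal, these lifts can be assembled to show that arbitrarily large structures map injectively into $E$.

The first step is an encoding of the kind developed in \cite{PT}. We give it in full because we need a left adjoint.

\begin{lemma}\label{graphs}
Assume \ref{main}(4). Then $\{g\}$-$\Proj$ is weakly coreflective for every signature $\Sigma$ and every morphism $g$ of $\Rel\Sigma$.
\end{lemma}
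\begin{proof}
Let $I$ consist of the symbols $R\in\Sigma$ and the pairs $(R,k)$ with $k$ in the arity of $R$. By \cite{VPH}, there is a binary relation $\rho$ on $I$ whose only endomorphism is the identity. For a $\Sigma$-structure $X$, let $X'$ be the disjoint union of $X$, $I$, and the set of all $(R,t)$ and $(R,k,t)$ with $t\in R^X$. Equip $X'$ with six binary relations: $\rho$, the diagonals of $I$ and of $X$, and the graphs of the three partial maps
\begin{gather*}
(R,t)\mapsto R\ \text{ and }\ (R,k,t)\mapsto(R,k);\\
(R,k,t)\mapsto(R,t);\qquad(R,k,t)\mapsto t(k).
\end{gather*}
A homomorphism $X'\to Y'$ fixes $I$ and restricts to a map $f:X\to Y$. The last three relations force it to send $(R,t)$ to $(R,ft)$ and $(R,k,t)$ to $(R,k,ft)$. So $X\mapsto X'$ is a full embedding.

Now form a graph $FX$. Put each $x\in X'$ on its own directed cycle of length $2$. For each pair $(x,y)$ in the $n$-th relation, add a new directed cycle $c_0\to c_1\to\cdots\to c_0$ whose length is the $n$-th odd prime, together with edges $c_0\to x$ and $c_1\to y$. The cycles are the strongly connected components, so a homomorphism $FX\to FY$ sends each cycle onto one of the same length. On an odd cycle only $c_0$ and $c_1$ have edges to $2$-cycles, so their positions are preserved. Since each element of $X'$ occurs in some relation, the homomorphism comes from a unique homomorphism $X'\to Y'$. Thus $F$ is a full embedding.

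The fibre of $FX\to F1$ over any vertex or edge is naturally isomorphic to $X$, to some $R^X$, or to a singleton. Hence the induced functor $\Rel\Sigma\to\Gra\downarrow F1$ is accessible and preserves limits. By \cite[Theorem 1.66]{AR}, it has a left adjoint $L$.

Given $K$, let $G\to FK$ be a weak coreflection into $\{Fg\}$-$\Proj$, and regard $G$ as lying over $F1$. Any lift along $Fg$ of a morphism over $F1$ is again over $F1$. By adjunction, $LG$ is $\{g\}$-projective. If $X$ is $\{g\}$-projective then $FX$ is $\{Fg\}$-projective. So, for each $X\to K$, the morphism $FX\to FK$ factorizes through $G$, and hence through $FLG$. As $F$ is full and faithful, $LG\to K$ is a weak coreflection.
\end{proof}

The next lemma controls the lifts. It uses the description of ultrafilters by partitions, due to Galvin and Horn \cite{GH}.

\begin{lemma}\label{key}
Assume \ref{main}(4). Let $g:C\to D$ be a morphism of $\Rel\Sigma$ with $C\neq\emptyset$, and let $\lambda\geq|C|$ be an infinite cardinal. There is a $\Sigma$-structure $E$ with the following property.

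Let $X$ be a $\Sigma$-structure and $Z$ a set of homomorphisms $X\to C$ containing a lift of each homomorphism $X\to D$. Then there is $h:X\to E$ such that every homomorphism $v:E\to D$ has a lift $d:E\to C$ for which $dh$ is a $\lambda$-ultralimit of members of $Z$.
\end{lemma}
\begin{proof}
Enlarge $\Sigma$ by a $\lambda$-ary symbol $Q$ and binary symbols $N_c$ for $c\in C$. For a set $Z$ of homomorphisms $X\to C$, let $X[Z]$ be the disjoint union of $X$ and $\cp(Z)$, with the $\Sigma$-relations of $X$ and the following new ones. The relation $Q$ consists of the $\lambda$-indexed partitions of $Z$, empty parts being allowed, and
$$N_c=\{(x,\{z\in Z\mid z(x)=c\})\mid x\in X\}.$$
Let $X^*$ be $X$ with one new point $*$, where $Q$ holds only of the constant tuple $*$ and $N_c=X\times\{*\}$. Extend $g$ to $g':C[\{\id_C\}]\to D^*$ by sending the two new points to $*$.

By \ref{graphs}, there is a weak coreflection $q:E'\to1^*$ into $\{g'\}$-$\Proj$, where $1$ is the terminal $\Sigma$-structure. Let $E$ be the $\Sigma$-structure induced on the points not sent to $*$.

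Let $X$ and $Z$ be as in the statement. A homomorphism $X[Z]\to D^*$ sends $\cp(Z)$ to $*$ and restricts to a homomorphism $X\to D$. The latter has a lift $z\in Z$. Extend $z$ by sending $a\subseteq Z$ to $\{\id_C\}$ if $z\in a$ and to $\emptyset$ otherwise. This is a lift along $g'$, so $X[Z]$ is $\{g'\}$-projective. The evident morphism $X[Z]\to1^*$ therefore equals $qh'$ for some $h'$, and $h'$ restricts to $h:X\to E$.

Any $v:E\to D$ extends to a homomorphism $E'\to D^*$ with value $*$ outside $E$. Let $d'$ be a lift of this extension and $d:E\to C$ its restriction. Put
$$U=\{a\subseteq Z\mid d'h'(a)=\{\id_C\}\}.$$
Since $d'h'$ preserves $Q$, every $\lambda$-indexed partition of $Z$ has exactly one index whose part is in $U$. Thus $U$ is a $\lambda^+$-complete ultrafilter. Since $d'h'$ preserves the $N_c$, we have $dh(x)=c$ if and only if $\{z\mid z(x)=c\}\in U$.
\end{proof}

Fix $\mu$. By an \textit{algebra} we mean a set with a binary operation $\cap$, unary operations $\neg$ and $\up$, and a $\mu$-ary operation $s$. An algebra is \textit{small} if it has at most $2^\mu$ elements. Any set of at most $2^\mu$ elements generates a small subalgebra. Define recursively
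$$W_\alpha=\bigcup_{\beta<\alpha}L_\beta,\qquad B_\alpha=\cp(W_\alpha),\qquad L_\alpha=\{\alpha\}\times(B_\alpha)^\mu.$$
Write $x|\beta=x\cap W_\beta$. This notation, like all maps, is applied to tuples coordinatewise. We make $B_\alpha$ an algebra using intersection, complement, and
$$\up x=\bigcup\{L_\beta\mid\beta<\alpha,\ x|\beta\neq\emptyset\},\qquad s(\vec x)=\{(\beta,\vec x|\beta)\mid\beta<\alpha\}.$$
For $\beta\leq\alpha$, the map $x\mapsto x|\beta$ is a homomorphism of $B_\alpha$ onto $B_\beta$. For a limit ordinal $\delta$, the algebra $B_\delta$ is the limit of the preceding ones.

A \textit{colouring} of $B_\alpha$ is a map $w:B_\alpha\to\mu$. It \textit{names} $b$ if no other element has the colour $w(b)$. For a colouring $w'$ of any $B_\beta$, we write $w'\preceq w$ if every small subalgebra $S\subseteq B_\beta$ has a homomorphism $\varphi:S\to B_\alpha$ with $w\varphi=w'|_S$. We call such $\varphi$ \textit{comparison maps}.

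For a limit ordinal $\delta$, a colouring $w$ of $B_\delta$ is \textit{reducible} if it is a $\mu$-ultralimit of maps $x\mapsto w_i(x|\beta_i)$, where $\beta_i<\delta$ and $w_i\preceq w$ is a colouring of $B_{\beta_i}$. If $w$ is reducible then so is $fw$ for every $f:\mu\to\mu$. Hence any refinement of an irreducible colouring is irreducible.

\begin{lemma}\label{irred}
If there is no $\mu$-approximating cardinal, then $B_\delta$ has an irreducible colouring for every limit ordinal $\delta$.
\end{lemma}
\begin{proof}
The cardinal $\kappa=\sup_{\beta<\delta}|L_\beta|$ is a strong limit greater than $\mu$, of cofinality $\lambda=\cof\delta$. For some $\mu$-signature there are a tower $(A_\xi)_{\xi<\lambda}$ of structures of cardinality less than $\kappa$ and a homomorphism $v:A_\lambda\to D$, with $|D|\leq\mu$, which is not a $\mu$-ultralimit of bounded homomorphisms. If $\lambda=\kappa$, this is our hypothesis. If $\lambda<\kappa$, take the sets $A_\xi=\lambda\setminus\xi$ with the inclusions, and $D=\emptyset$; then $A_\lambda$ is empty and there are no bounded maps. Adding dummy arguments, we may assume that all arities equal $\mu$. We also add a symbol which holds of all $\mu$-tuples in all these structures.

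Choose an increasing cofinal sequence $(\delta_\xi)_{\xi<\lambda}$ in $\delta$ and injections $\iota_\xi:A_\xi\to L_{\delta_\xi}$. For $\xi\leq\lambda$ and $a\in A_\xi$, put
$$e(a)=\{\iota_\eta(\pi_\eta a)\mid\eta<\xi\}.$$
The map $e$ is injective on $A_\lambda$. For $\beta<\delta$, let $\xi(\beta)$ be the least $\xi$ with $\delta_\xi\geq\beta$. Then $e$ maps $A_{\xi(\beta)}$ into $B_\beta$, and $e(a)|\beta=e(\pi_{\xi(\beta)}a)$ whenever $a\in A_\xi$ and $\xi\geq\xi(\beta)$. For each relation symbol $R$, put
$$p_R=\{(\beta,e(\vec a))\mid\beta<\delta,\ \vec a\in R^{A_{\xi(\beta)}}\}\in B_\delta.$$
These elements have the following properties.
\begin{enumerate}
\item[(a)] If $\vec a\in R^{A_{\xi(\beta)}}$, then $s(e(\vec a))\subseteq p_R|\beta$ in $B_\beta$.
\item[(b)] If $s(\vec x)\subseteq p_R$ in $B_\delta$, then $\vec x=e(\vec c\,)$ for some $\vec c\in R^{A_\lambda}$.
\end{enumerate}
The first is immediate. For the second, choose $\vec a^{\,\beta}\in R^{A_{\xi(\beta)}}$ with $\vec x|\beta=e(\vec a^{\,\beta})$ for each $\beta<\delta$. When $\beta>\delta_\eta$, the tuple $\pi_\eta\vec a^{\,\beta}$ can be read off from the intersection of $\vec x$ with $L_{\delta_\eta}$, so it does not depend on $\beta$. These tuples are compatible and define $\vec c$.

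Let $w$ be a colouring of $B_\delta$ which names every $p_R$ and for which each of the sets $e[v^{-1}(d)]$, $d\in D$, is a union of colour classes. There is then a partial map $f$ from $\mu$ to $D$ with $fwe=v$ on $A_\lambda$. Suppose that $w$ is reducible, as witnessed by $U$ and $(\beta_i,w_i)$. We may assume that $w_i(p_R|\beta_i)=w(p_R)$ for all $i$ and $R$.

We claim that $v_i=fw_ie$ is a homomorphism $A_{\xi(\beta_i)}\to D$. Let $\vec a\in R^{A_{\xi(\beta_i)}}$, and take a comparison map $\varphi$ defined on $p_R|\beta_i$ and on the entries of $e(\vec a)$. Since $w$ names $p_R$, we have $\varphi(p_R|\beta_i)=p_R$. By (a) and (b), $\varphi e(\vec a)=e(\vec c\,)$ with $\vec c\in R^{A_\lambda}$. Hence $v_i(\vec a)$ is defined and equals $v(\vec c\,)\in R^D$. Applied to the symbol which holds of all tuples, this also shows that $v_i$ is total.

Finally, for $a\in A_\lambda$ and almost all $i$,
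$$v_i\pi_{\xi(\beta_i)}(a)=fw_i(e(a)|\beta_i)=fwe(a)=v(a).$$
This contradicts the choice of $v$.
\end{proof}

Call a colouring $w$ of $B_\alpha$ \textit{tight} if it names $\emptyset$ with $w(\emptyset)=0$, names $L_\gamma$ in case $\alpha=\gamma+1$, and is irreducible in case $\alpha$ is a limit ordinal.

\begin{lemma}\label{tight}
Let $w$ be a tight colouring of $B_\alpha$ and let $\alpha<\theta$. Suppose that the map $x\mapsto w(x|\alpha)$ is a $\mu$-ultralimit of colourings $w_i\preceq w$ of $B_\theta$. Then almost all $i$ have the following property: for every $b$ named by $w$ and every $x\in B_\theta$,
$$w_i(x)=w(b)\iff x|\alpha=b.$$
\end{lemma}
\begin{proof}
Note that $B_\alpha$ is a subset of $B_\theta$. We may assume that every $w_i$ agrees with $w$ on the named elements and satisfies $w_i(W_\theta\setminus W_\alpha)=0$. Put $J_i=w_i^{-1}(0)$ and $N_\beta=\{x\in B_\theta\mid x|\beta=\emptyset\}$.

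A comparison map for $w_i$ sends an element of its domain to $\emptyset$ exactly when that element is in $J_i$. It follows that $J_i$ is closed under subsets and under $\up$, and that $w_i(x)=w_i(x')$ whenever the symmetric difference $x\triangle x'$ is in $J_i$. For named $b$, it also follows that $w_i(x)=w(b)$ if and only if $x\triangle b\in J_i$. So it suffices to show that $J_i=N_\alpha$ for almost all $i$.

We have $N_\alpha\subseteq J_i$. Suppose that the inclusion is proper for almost all $i$. For these $i$, some $x_i\in J_i$ meets $L_{\beta_i}$ with $\beta_i<\alpha$. Since $\up x_i\in J_i$, we get $N_{\beta_i+1}\subseteq J_i$.

Let $\alpha=\gamma+1$, and fix such an $i$. Some member of $J_i$ meets $L_\gamma$, namely $x_i$ if $\beta_i=\gamma$ and $L_\gamma$ itself otherwise. Hence $J_i$ contains a singleton $\{(\gamma,\vec z\,)\}=s(\vec z\,)\cap L_\gamma$. A comparison map $\varphi$ defined on $L_\gamma$ and the entries of $\vec z$ fixes the named element $L_\gamma$. Thus $s(\varphi\vec z\,)\cap L_\gamma=\emptyset$ in $B_\alpha$, which contradicts the definition of $s$.

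Let $\alpha$ be a limit ordinal. Since $N_{\beta_i+1}\subseteq J_i$, there is a colouring $\bar w_i$ of $B_{\beta_i+1}$ with $w_i(x)=\bar w_i(x|(\beta_i+1))$. Moreover $\bar w_i\preceq w$. Indeed, a small subalgebra $\bar S$ of $B_{\beta_i+1}$ is the image of a small subalgebra $S$ of $B_\theta$. A comparison map on $S$ sends $S\cap N_{\beta_i+1}$ to $\emptyset$, so it induces a comparison map on $\bar S$. The colourings $\bar w_i$ show that $w$ is reducible, a contradiction.
\end{proof}

\begin{proof}[Proof of \ref{main}, (4)$\Rightarrow$(5)]
Assume (4), and suppose that there is no $\mu$-approximating cardinal.

Let $\Sigma$ have a symbol $R_S$ of arity $S$ for each algebra $S$ whose underlying set is a nonzero cardinal at most $2^\mu$. An algebra $B$ becomes a $\Sigma$-structure by interpreting $R_S$ as the set of algebra homomorphisms $S\to B$. Each $B_\alpha$ is connected as a $\Sigma$-structure, since any two elements lie in a small subalgebra. For a colouring $w$ of $B_\alpha$, let $D_w$ be the $\Sigma$-structure on $\mu$ whose relations are the images under $w$ of those of $B_\alpha$. Then $w:B_\alpha\to D_w$ is a homomorphism, and every homomorphism $w':B_\theta\to D_w$ satisfies $w'\preceq w$.

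Let $\tau$ range over the set of all pairs $(D_\tau,\vec c\,)$, where $D_\tau$ is a $\Sigma$-structure on $\mu$ and $\vec c\in\mu^\mu$. Define a $\Sigma$-structure $C_\tau$ on $\mu\times2$ as follows. A tuple $(t,\varepsilon):S\to\mu\times2$ is in $R_S$ if $t\in R_S^{D_\tau}$, the map $\varepsilon$ preserves $\cap$ and $\neg$, and
\begin{equation}\label{rules}
\varepsilon(\up a)=1\iff t(a)\neq0,\qquad\varepsilon(s(\vec a))=1\iff t(\vec a)=\vec c
\end{equation}
for all $a\in S$ and $\vec a\in S^\mu$. Put
$$D=1+\coprod_\tau D_\tau,\qquad C=D+\coprod_\tau C_\tau,$$
and let $g:C\to D$ be the identity on $D$ and the projection to $D_\tau$ on $C_\tau$. Take $E$ as in \ref{key}, with $\lambda=|C|\geq\mu$, and choose $\theta$ with $|B_\theta|>|E|$.

Say that a homomorphism $v:B_\theta\to D_\tau$ \textit{points to} $y=(\alpha,\vec b\,)\in W_\theta$ if, for all $x\in B_\theta$ and $k<\mu$,
$$v(x)=0\iff x|\alpha=\emptyset,\qquad v(x)=c_k\iff x|\alpha=b_k.$$
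There is at most one such $y$. Define $\chi_y:B_\theta\to2$ by $\chi_y(x)=1$ if and only if $y\in x$. If $v$ points to $y$, then $(v,\chi_y):B_\theta\to C_\tau$ is a homomorphism by the definitions of $\up$ and $s$, and we choose it as the lift of $v$. Every other homomorphism $B_\theta\to D$ is lifted into the summand $D$ of $C$. Let $Z$ be the set of the chosen lifts, and let $h:B_\theta\to E$ be given by \ref{key}. Let $E_0$ be the connected component of $E$ containing the image of $h$.

We construct homomorphisms $r_\alpha:E_0\to B_\alpha$, for $\alpha\leq\theta$, such that
$$r_\alpha h(x)=x|\alpha\quad\text{and}\quad r_\alpha(e)|\beta=r_\beta(e)\ \text{ for }\beta\leq\alpha.$$
Then $r_\theta h$ is the identity, which contradicts $|B_\theta|>|E|$. There is only one choice for $r_0$, and at limit stages we take unions.

Suppose that $r_\alpha$ is given, and let $y=(\alpha,\vec b\,)\in L_\alpha$. By \ref{irred}, there is a tight colouring $w$ of $B_\alpha$ naming all $b_k$. Put $\tau=(D_w,w(\vec b\,))$. Let $v:E\to D$ be $wr_\alpha:E_0\to D_\tau$ on $E_0$, and let it send the rest of $E$ to the summand $1$. It has a lift $d$ with $dh=\lim_Uz_i$ and $z_i\in Z$.

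The limit of the $gz_i$ is the map $vh:x\mapsto w(x|\alpha)$ into $D_\tau$. Since $B_\theta$ is connected, almost all $gz_i$ take values in $D_\tau$, and so $gz_i\preceq w$. By \ref{tight}, almost all of them point to $y$. For these $i$ we have $z_i=(gz_i,\chi_y)$, and therefore $dh=(vh,\chi_y):B_\theta\to C_\tau$. Since $E_0$ is connected, $d$ maps it into $C_\tau$. Thus $d|_{E_0}=(wr_\alpha,d_y)$ for a map $d_y:E_0\to2$ with $d_yh=\chi_y$. Having chosen $d_y$ for each $y\in L_\alpha$, put
$$r_{\alpha+1}(e)=r_\alpha(e)\cup\{y\in L_\alpha\mid d_y(e)=1\}.$$
The two required equations hold. It remains to check that $r_{\alpha+1}t$ is an algebra homomorphism for each $t\in R_S^{E_0}$. As $r_\alpha t$ is one, we need only check membership of the points $y=(\alpha,\vec b\,)$. The map $d_yt$ preserves $\cap$ and $\neg$. Since the colouring used for $y$ names $\emptyset$ and the $b_k$, the rules \eqref{rules} give
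$$d_yt(\up a)=1\iff r_\alpha t(a)\neq\emptyset,\qquad d_yt(s(\vec a))=1\iff r_\alpha t(\vec a)=\vec b.$$
The right-hand sides say that $y\in\up(r_{\alpha+1}t(a))$ and $y\in s(r_{\alpha+1}t(\vec a))$, respectively. This completes the construction.
\end{proof}

\begin{rem}
By \ref{main} and \ref{meas}, unless there is a proper class of measurable cardinals, some single homomorphism of graphs fibrantly generates a pair which is not a weak factorization system. This applies in particular under V=L.
\end{rem}

\section{Consistency strength}
For normal measures on $\kappa$, the Mitchell order is given by $U'\lhd U$ if $U'\in\Ult(V,U)$. Its height is denoted by $o(\kappa)$.

\begin{theo}\label{equi}
Each of the following statements implies that the other holds in an inner model. In particular, they are equiconsistent over ZFC.
\begin{enumerate}
\item Every fibrantly generated pair in a locally presentable category is a weak factorization system.
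\item There is a proper class of cardinals $\kappa$ with $o(\kappa)\geq\kappa^{++}$.
\end{enumerate}
\end{theo}

We first show that an approximating cardinal has a weak form of the capturing property. For a set $x$ of pairs, write $x_\alpha=\{\beta\mid(\alpha,\beta)\in x\}$ for its sections.

\begin{lemma}\label{embed}
Let $\kappa$ be $\mu$-approximating and $Y\subseteq\cp(\kappa)$. There are an ultrapower embedding $j:V\to M$ by a $\mu^+$-complete ultrafilter, an ordinal $\gamma<j(\kappa)$ of uncountable cofinality, and $Y'\in M$ such that
\begin{enumerate}
\item $\gamma\in j(c)$ for every closed unbounded $c\subseteq\kappa$;
\item for all $x\subseteq\kappa\times\kappa$ and $\alpha<\gamma$, we have $j(x)_\alpha\cap\gamma\in Y'$ if and only if $j(x)_\alpha\in j(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\xi\leq\kappa$, let $A_\xi$ have three disjoint kinds of elements: ordinals $\alpha\leq\xi$, sets $c\subseteq\xi$, and pairs $(x,z)$ with $x\subseteq\xi\times\xi$ and $z\subseteq\xi$. It has three relations, each with a distinguished ordinal argument $\beta$:
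\begin{enumerate}
\item[(a)] on $\beta,\alpha_0,\alpha_1,\dots$, the relation $\beta\leq\sup_{n<\omega}\alpha_n$;
\item[(b)] on $\beta,\alpha,c$, the relation $c\cap[\alpha,\beta)=\emptyset$;
\item[(c)] on $\beta,\alpha,\alpha',(x,z),(x',z')$, the relation saying that if $\alpha,\alpha'<\xi$, then $x_\alpha\cap\beta=x'_{\alpha'}\cap\beta$, $\alpha\notin z$ and $\alpha'\in z'$.
\end{enumerate}
For $\eta\leq\xi$, define $\pi_\eta:A_\xi\to A_\eta$ by taking the minimum with $\eta$ on ordinals, and by restriction on sets and pairs. These maps are homomorphisms, and $A_\kappa$ is the limit of the tower $(A_\xi)_{\xi<\kappa}$.

Let $D=\{0,1\}$, where each relation excludes only the tuple whose distinguished entry is $0$ and whose other entries are all $1$. Let $v:A_\kappa\to D$ take the value $1$ exactly on the ordinals below $\kappa$, the unbounded sets $c$, and the pairs $(x,z)$ with $z=\{\alpha<\kappa\mid x_\alpha\in Y\}$. In each of (a)--(c), if the other arguments have value $1$ then $\beta\neq\kappa$. So $v$ is a homomorphism.

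Write $v=\lim_Uw_i\pi_{\xi_i}$ and let $j:V\to M$ be the ultrapower by $U$. By \L o\'s's theorem, there are $\xi<j(\kappa)$ and, in $M$, a homomorphism $w:(A_\xi)^M\to D$ with $w(\pi_\xi j(a))=v(a)$ for all $a\in A_\kappa$. On ordinals we have $w(0)=1$ and $w(\xi)=v(\kappa)=0$. Let $\gamma>0$ be the least ordinal with $w(\gamma)=0$. Then no instance of (a)--(c) in $M$ with $\beta=\gamma$ has all its other arguments of value $1$.

By (b), if $c\subseteq\kappa$ is unbounded then $j(c)$ meets $[\alpha,\gamma)$ for every $\alpha<\gamma$. Applying this to two disjoint sets shows that $\gamma$ is a limit ordinal, and (1) follows. By (a), and since $M$ is closed under countable sequences, $\gamma$ has uncountable cofinality. In $M$, define
$$Y'=\{x'_{\alpha'}\cap\gamma\mid w(x',z')=1,\ \alpha'\in z'\cap\gamma\}.$$
Given $x\subseteq\kappa\times\kappa$, put $z=\{\alpha<\kappa\mid x_\alpha\in Y\}$. The pair $\pi_\xi(j(x),j(z))$ has value $1$. Let $\alpha<\gamma$. If $j(x)_\alpha\in j(Y)$, then $\alpha\in j(z)$, and so $j(x)_\alpha\cap\gamma\in Y'$. Otherwise $\alpha\notin j(z)$, and (c) shows that $j(x)_\alpha\cap\gamma\notin Y'$.
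\end{proof}

Suppose that $\pistol$, the sharp for an inner model with a strong cardinal, does not exist. Then the core model $\K$ is a definable inner model of ZFC, GCH and $V=\K$, constructed from a coherent sequence of extenders. By an \textit{extender of} $\K$ we mean a total extender on this sequence. We use the following standard facts, due to Mitchell and Jensen; see \cite[Chapter 8]{Z} and \cite{M}, and also \cite{S} for (K2).

\begin{enumerate}
\item[(K1)] If $\kappa$ is inaccessible, then $(\kappa^+)^\K$ has cofinality at least $\kappa$.
\item[(K2)] If $j:V\to M$ is the ultrapower by a countably complete ultrafilter, then $j|_\K:\K\to\K^M$ is the map of a linear iteration of $\K$ by its extenders and those of its iterates, with increasing critical points.
\item[(K3)] Let $H$ be a normal, weakly amenable $\K$-ultrafilter such that every countable subfamily of $H$ has nonempty intersection. Then $H\in\K$.
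\item[(K4)] Suppose that $\K$ satisfies $o(\lambda)<\lambda^{++}$ for all $\lambda>\mu$. Then every extender of $\K$ with critical point $\kappa>\mu$ is equivalent to a normal measure, and in $\K$ there are at most $\kappa^+$ of these measures on $\kappa$.
\item[(K5)] In $\K$, for each set $Y$ of hereditary cardinality at most $\kappa^+$ there is $\nu<\kappa^{++}$ such that $Y$ belongs to the ultrapower by every extender of $\K$ with index at least $\nu$.
\end{enumerate}
The last fact is a combination of acceptability and coherence.

\begin{propo}\label{lower}
Suppose that $\pistol$ does not exist and that there is a $\mu$-approximating cardinal. Then $\K$ satisfies $o(\lambda)\geq\lambda^{++}$ for some $\lambda>\mu$.
\end{propo}
\begin{proof}
Suppose not, and let $\kappa$ be $\mu$-approximating. As in Mitchell's lower bound arguments \cite{M}, we will find a measure used in an iteration of $\K$ which can be recovered in the target model.

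For sets of ordinals put $a\oplus b=\{2\alpha\mid\alpha\in a\}\cup\{2\alpha+1\mid\alpha\in b\}$. By (K4), there is $Y\subseteq\cp(\kappa)$ in $\K$ such that each measure on $\kappa$ from the sequence of $\K$ has the form $\{b\mid a\oplus b\in Y\}$ for some $a\subseteq\kappa$ in $\K$. Take $j$, $\gamma$ and $Y'$ as in \ref{embed}.

The critical point of $j$ exceeds $\mu$. By (K2) and (K4), $j|_\K$ is therefore an iteration by normal measures. Write it as $ki$, where $i:\K\to N$ consists of the steps with critical points below $\gamma$ and $k:N\to\K^M$ consists of the remaining steps. Then $k$ fixes the ordinals below $\gamma$. Every element of $N$ has the form $i(f)(\vec\alpha)$, with $f\in\K$ and $\vec\alpha$ a finite tuple of ordinals below $\gamma$.

We claim that $i(\kappa)=\gamma$. If $i(\kappa)<\gamma$, then $j(\kappa)=i(\kappa)<\gamma$, which is false. If $i(\kappa)>\gamma$, then $\gamma=i(f)(\vec\alpha)$ with $f:\kappa^n\to\kappa$ in $\K$ and $\vec\alpha\in\gamma^n$. By \ref{embed}(1), $\gamma$ is closed under $j(f)$. Hence $\gamma\leq k(\gamma)=j(f)(\vec\alpha)<\gamma$, which is absurd.

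Thus $k(\gamma)=j(\kappa)>\gamma$, and the first step of $k$ uses a normal measure $H$ on $\gamma$ from the sequence of $N$. All later critical points are larger, so $\K^M$ and $\Ult(N,H)$ have the same $V_{\gamma+2}$. Consequently
\begin{equation}\label{missing}
\cp(\gamma)\cap\K^M=\cp(\gamma)\cap N\quad\text{and}\quad H\notin\K^M.
\end{equation}
Since $H\in N$, the equality shows that $H$ is a normal, weakly amenable $\K^M$-ultrafilter.

Next we show that $H\in M$. By the description of the elements of $N$, every $b\subseteq\gamma$ in $N$ equals $i(x)_\alpha$ for some $x\subseteq\kappa\times\kappa$ in $\K$ and some $\alpha<\gamma$. Then $k(b)=j(x)_\alpha$ and $k(b)\cap\gamma=b$. By \ref{embed}(2),
$$b\in Y'\iff k(b)\in j(Y)\iff b\in i(Y).$$
So $i(Y)=Y'\cap\cp(\gamma)\cap\K^M$ belongs to $M$. By the elementarity of $i$, we have $H=\{b\mid a\oplus b\in i(Y)\}$ for some $a\in\cp(\gamma)\cap N$. Hence $H\in M$.

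Finally, let $b_n\in H$ for $n<\omega$, and write $b_n$ as a section of $i(x^n)$ with $x^n\subseteq\kappa\times\kappa$ in $\K$. By (K1) and GCH in $\K$, all the $x^n$ belong to one set in $\K$ which has cardinality $\kappa$ there. So there is a single $x\subseteq\kappa\times\kappa$ in $\K$ whose sections include those of every $x^n$. Then $b_n=i(x)_{\alpha_n}$ for some $\alpha_n<\gamma$, and all $\alpha_n$ lie below some $\beta<\gamma$ because $\cof\gamma>\omega$. The intersection of those $i(x)_\alpha$, $\alpha<\beta$, which lie in $H$ is again in $H$, by $\gamma$-completeness in $N$. Hence $\bigcap_nb_n\neq\emptyset$.

Now (K3), applied in $M$, gives $H\in\K^M$. This contradicts \eqref{missing}.
\end{proof}

\begin{proof}[Proof of \ref{equi}]
If $\pistol$ exists, there is an inner model with a strong cardinal. Iterating a measure on it through the ordinals leaves behind an inner model with a proper class of cardinals $\kappa$ which are $(\kappa+2)$-strong. Such $\kappa$ are capturing and satisfy $o(\kappa)\geq\kappa^{++}$ (see \cite[Section 2]{HH}). By \ref{yes}, both statements hold in that model. So assume that $\pistol$ does not exist.

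If (1) holds, then (2) holds in $\K$ by \ref{main} and \ref{lower}.

Assume (2). We recall the usual argument that (2) then holds in $\K$. Otherwise (K4) applies for some $\mu$. Let $U'\lhd U$ be normal measures on some $\kappa>\mu$, and put $M=\Ult(V,U)$. By (K2), the iteration from $\K$ to $\K^M$ begins with the measure $U\cap\K\in\K$, so $\K^M$ and $\Ult(\K,U\cap\K)$ have the same $V_{\kappa+2}$. The same fact applied to $U'$ in $M$ shows that $U'\cap\K=U'\cap\K^M$ belongs to $\K^M$. Hence $U'\cap\K\lhd U\cap\K$ in $\K$. Thus $o(\kappa)^\K\geq o(\kappa)$ for all $\kappa>\mu$, a contradiction.

Now work in $\K$ and let $o(\kappa)\geq\kappa^{++}$. There are $\kappa^{++}$ normal measures on $\kappa$, and by (K2) each is derived from an extender of $\K$ with critical point $\kappa$. The indices of these extenders cannot be bounded below $\kappa^{++}$. By GCH and (K5), $\kappa$ is capturing; the analogous observation for $L[\mathcal U]$ is made in \cite{HH}. Therefore (1) holds in $\K$ by \ref{yes}.
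\end{proof}

\begin{rem}
The proof shows that the two statements of \ref{equi} are equivalent when $\pistol$ does not exist and $V=\K$. Also, each of them implies the consistency of a proper class of measurable cardinals. So the latter hypothesis, if consistent, does not imply a positive answer to the problem of Cox and Rosick\'y.
\end{rem}

Our lower bound uses categories which are not additive. It leaves open the strength of the consequence for modules in \ref{yes}.

\begin{pb}
Suppose that, over every ring, all cotorsion theories generated by a set are complete. Does it follow that there is a $\mu$-approximating cardinal for every $\mu$?
\end{pb}

\end{document}
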